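\documentclass[prl,aps,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\sample}[1]{\overline{#1}}
\usepackage{times}

\begin{document}
\title{Tails of the interface width distribution at the depinning threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously both tails of the width distribution of the critical interface, for a periodic $(1+1)$-dimensional model in the directed-percolation class of depinning. In terms of the roughness exponent $\zeta\simeq0.63$, the logarithm of the probability that the rescaled square width exceeds $z$ is of order $-z^{\zeta/(2-2\zeta)}\simeq -z^{0.86}$. The Gaussian theory of independent modes predicts $-z$. The widest interfaces come from samples with a low critical force. They converge to symmetric triangles, whose slope is fixed by that force. At small $z$ the Gaussian exponent $-1/(2\zeta)$ is exact. We also prove that the distribution depends on the aspect ratio of the sample, so that it is not a function of $\zeta$ alone.
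\end{abstract}
\maketitle

An elastic line pulled through a random medium remains trapped until the drive reaches a critical force. The last configuration in which it stops is rough on all scales. Its geometry is one of the few features of the depinning transition that can be read directly from an image of a domain wall, a wetting front or a crack \cite{Wiese}.

For a line $h(x)$ of length $L$, the basic observable is the square width $w^2=\mean{(h-\mean{h})^2}$, where brackets denote the average over $x$. Its disorder average defines the roughness exponent,
\begin{equation}
\sample{w^2}\asymp L^{2\zeta}.
\label{e:zeta}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants. Finer information is contained in the distribution $\Phi(z)$ of $z=w^2/\sample{w^2}$, first studied for random walks and Gaussian signals \cite{Foltin,Antal}.

Rosso, Krauth, Le Doussal, Vannimenus and Wiese \cite{RKLVW} measured $\Phi$ at depinning, in the harmonic class and in the class with $\zeta\simeq0.63$. They found it very close to a Gaussian approximation (GA) built from $\zeta$ alone. Deviations appeared in a small kurtosis, computed for harmonic elasticity to order $(4-d)^2$ \cite{RKLVW,LDW}. The GA has since been used to analyze experiments \cite{Moulinet} and is still the standard description \cite{Wiese}. Later simulations detected a skewness of the heights \cite{Toivonen} and, for harmonic strings, an influence of the transverse size of the sample \cite{Bolech,BK,KBFR}. To our knowledge the tails of $\Phi$ have not been determined in either class. They are inaccessible to a finite number of cumulants, and hard to sample.

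In this Letter we obtain both tails, without approximation, for directed-percolation depinning \cite{TL,Buldyrev,Sneppen}. Simulations place strings with anharmonic elasticity or a hard constraint in this class \cite{RK}. We find that the GA has the correct exponent for narrow interfaces. For wide interfaces it misses both their probability and their shape. Our main input is the box-crossing theorem of Duminil-Copin, Tassion and Teixeira \cite{DTT}.

We consider the sites $(x,y)$ with $x+y$ even, and directed bonds from $(x,y)$ to $(x+1,y\pm1)$. The medium has even periods $L$ in $x$ and $M$ in $y$. Within one period the bonds carry independent pinning strengths, uniform on $[0,1]$. An interface is a lattice path with
\begin{equation}
|h(x+1)-h(x)|=1,\qquad h(x+L)=h(x).
\end{equation}
Under a force $f$, a bond weaker than $f$ gives way. Its rear end advances by two units and drags its neighbors as far as the constraint requires. We put $p=1-f$ and call the other bonds \emph{open}. An interface is thus pinned when all its bonds are open.

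The critical force of a sample is $f_c=1-p^*$, where $p^*$ is the least $p$ at which an open interface exists. Almost surely one bond $e$ of the torus has strength $f_c$, and every interface pinned at $f_c$ contains a copy of $e$. Pointwise minima and maxima of open interfaces are open. The \emph{critical interface} $h_c$ is the lowest one through a given copy of $e$, and $w$ will denote its width. It is the steady state of quasistatic driving: if $e$ is released whenever the line stops, a pinned line $h_0$ through that copy becomes $\max(h_0,h_c+jM)$ after $j$ releases. By reflection, the highest pinned interface has the same width distribution.

Two quantities of directed percolation in the infinite plane enter our results. Let $r_N$ be the greatest height reached at $x=N$ by open paths starting from $x=0$, $y\le0$. For $p\ge p_c$ the edge speed is
\begin{equation}
\alpha(p)=\lim_{N\to\infty} r_N/N=\inf_N \sample{r_N}/N .
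\label{e:alpha}
\end{equation}
It increases continuously and strictly from $\alpha(p_c)=0$ to $\alpha(1)=1$ \cite{Durrett}. Next, for a box of length $n$ and height $m$, let $A_p(n,m)$ be the probability that an open path inside it joins the two ends. Let $B_p(n,m)$ be the probability of an upward crossing from bottom to top. By Theorem 1.3 of \cite{DTT} there are integers $m_n$ and a constant $c_0>0$ such that, at $p_c$ and for large $n$,
\begin{equation}
\begin{split}
A(3n,m_n),\ B(n,3m_n)&\ge c_0,\\
A(n,3m_n),\ B(3n,m_n)&\le 1-c_0 .
\end{split}
\label{e:box}
\end{equation}
Thus $m_n$ is the transverse size of a critical cluster of length $n$. We take $L\to\infty$ at fixed aspect ratio, $M/m_L\to k\in(0,\infty)$.

Our results are as follows. All moments scale with the cluster size,
\begin{equation}
\sample{w^j}\asymp m_L^{\,j}\qquad(j>0),
\label{e:moments}
\end{equation}
with constants depending on $j$ and $k$. For the tails there are constants $c,C>0$ independent of $k$, and a constant $K=K(k)$, with two properties. If $Km_L\le t\le L/K$, and $n$ is the least even integer with $m_n/n\le t/L$, then
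\begin{equation}
c\,\frac{M}{m_n}\le-\ln\Pr(w\ge t)\le C\,\frac{M}{m_n}.
\label{e:large}
\end{equation}
If $K\le t\le m_L/K$, and $n$ is the least even integer with $m_n\ge t$, then
\begin{equation}
c\,\frac{L}{n}\le-\ln\Pr(w\le t)\le C\,\frac{L}{n}.
\label{e:small}
\end{equation}
Finally, put the origin of $x$ at the right end of $e$, and let $t/m_L\to\infty$ with $t/L\to0$. Conditionally on $w\ge t$,
\begin{equation}
\frac1t\max_{0\le x\le L}\bigl|h_c(x)-h_c(0)+\alpha(p^*)\min(x,L-x)\bigr|\to0
\label{e:shape}
\end{equation}
in probability. A wide interface is therefore a symmetric triangle with its tip at $e$. Its width is determined by the critical force of the same sample,
\begin{equation}
w^2=[1+o(1)]\,\alpha(1-f_c)^2L^2/48 .
\label{e:slave}
\end{equation}

These statements need no scaling hypothesis. To express them through exponents we assume only Eq.~(\ref{e:zeta}), which by Eq.~(\ref{e:moments}) is equivalent to $m_n\asymp n^\zeta$. The integrated distribution $H(z)=\Pr(w^2\le z\sample{w^2})$ then obeys, for $L\to\infty$,
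\begin{align}
-\ln[1-H(z)]&\asymp z^{\zeta/(2-2\zeta)} &&(z\gg1),\label{e:right}\\
-\ln H(z)&\asymp z^{-1/(2\zeta)} &&(z\ll1).\label{e:left}
\end{align}
Series expansions give $\zeta=\nu_\perp/\nu_\parallel=0.6326$ \cite{Jensen}, so the two exponents are $0.861$ and $-0.790$.

For comparison, in the GA $w^2$ is a sum of independent exponential variables, one for each harmonic $j$, with means proportional to $j^{-1-2\zeta}$. This reproduces Eq.~(\ref{e:left}), but gives a simple exponential at large $z$ \cite{Antal}. A wide Gaussian interface is a sinusoid, with asymptotically all of $w^2$ in the first harmonic. For the triangle (\ref{e:shape}) this fraction is $96/\pi^4=0.9855$.

We now turn to the proofs, starting with the geometric origin of the triangle. For an interval $I$ of $x$, let $D_I^+(p)$ and $D_I^-(p)$ be the largest net rise and the largest net fall of an open path spanning $I$. Both are $-\infty$ if there is no such path. We claim that in every sample there is an $x^*\in[0,L]$ such that, for $I=[x_1,x_2]\subset[0,L-1]$,
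\begin{equation}
\begin{split}
h_c(x_1)-h_c(x_2)&\ge D_I^-(p^*)-2M\quad\text{if }x_2<x^*,\\
h_c(x_2)-h_c(x_1)&\ge D_I^+(p^*)-2M\quad\text{if }x_1\ge x^*.
\end{split}
\label{e:steep}
\end{equation}
In words, $h_c$ first falls and then rises as fast as the medium allows.

By parity, two paths that exchange their order share a site. Suppose that an open path falls over $I$ by at least $2M$ more than $h_c$ does. It then meets some copy $h_c+jM$, and later $h_c+(j-1)M$. Translating it, we find over $I$ an open descent from $h_c$ to $h_c-M$. Likewise, an excess rise of $2M$ gives an open ascent from $h_c-M$ to $h_c$. A descent cannot precede an ascent, for we could then follow $h_c-M$ between them and obtain a lower open interface through $e$. Let $x^*$ be the first point at which a descent is completed, or $L$ if there is none. This proves Eq.~(\ref{e:steep}).

To use it we need estimates that are uniform as $p\to p_c$. Below, $c$ and $C$ may change from line to line. Boxes have even lengths and are translated by even vectors. Upward and downward crossings are then equally likely, by reflection in $x$. We often use the Harris inequality, by which increasing events are positively correlated, as are decreasing ones.

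The sequence $m_n$ is regular: for some $a>0$ and all $N\ge n$,
\begin{equation}
c\,(N/n)^{a}\le m_N/m_n\le C\,(N/n)^{1-a}.
\label{e:reg}
\end{equation}
This is noted in Sec.~4.1 of \cite{Spece}. Indeed, cutting boxes into disjoint pieces shows that $B(N,jm_N)$ and $A(jn,3m_n)$ decay exponentially in $j$. The first line of Eq.~(\ref{e:box}) then forces $m_N\ge cm_n$, and $m_N>3m_n$ once $N\ge Cn$. Iteration gives the lower bound. The upper bound follows by iterating $\sample{r_{2n}^+}\le(2-c)\,\sample{r_n^+}$, where $r^+=\max(r,0)$ and $\sample{r_n^+}\asymp m_n$ (Sec.~4 of \cite{DTT}).

We also use two results of \cite{DTT} that hold for every $p$, with box sides rounded up. By their Theorem 2.1, there are $\varepsilon\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that
\begin{multline}
\min\{A_p(3n,m),B_p(n,3m)\}\\
\ge g\bigl(\min\{A_p(\tfrac45\varepsilon n,m),B_p(\varepsilon n,\tfrac45m)\}\bigr).
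\label{e:rsw}
\end{multline}
By their Lemma 2.4, if $A_p(n,\frac65m)$ and $B_p(\frac65n,m)$ are both at most $1-c$, then for any $\Delta>6/5$
\begin{equation}
A_p(n,\Delta m),\ B_p(\Delta n,m)\le1-c^{\,C(\Delta)} .
\label{e:easy}
\end{equation}

We first deduce that the medium looks critical at scale $n$ as long as $\alpha(p)$ is at most of order $m_n/n$. This is an analog of Kesten's near-critical crossing estimates for ordinary percolation \cite{Kesten}. Precisely, for fixed $\kappa$, large $n$ and $p\ge p_c$ with $\alpha(p)\le\kappa m_n/n$,
\begin{equation}
A_p(n,6m_n),\ B_p(n,m_n)\le1-c_\kappa .
\label{e:stable}
\end{equation}

Consider the usual staircase of boxes \cite{DTT,Spece}. To $(i,j)$ attach a lengthwise crossing of the band $2jm\le y\le(2j+1)m$ over $|x-i\ell|\le\ell$. A step from $(i,j)$ to $(i+1,j\pm1)$ consists of the two such crossings and of an upward or downward crossing of the $\ell\times3m$ box over $[i\ell,(i+1)\ell]$ that contains both bands. Successive steps join into an open path, and the steps have a finite range of dependence. Suppose that $A_p(3\ell,m)$ and $B_p(\ell,3m)$ exceed $1-\eta_0$, with $\eta_0$ a small absolute constant. The steps then dominate an independent directed percolation of edge speed at least $1/2$ \cite{LSS}, and so $\alpha(p)\ge m/\ell$.

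Take $\ell\simeq n/Q$, with $Q$ a large constant, and put $m'=\kappa m_n\ell/n$. For $m>m'$ we have $\alpha(p)<m/\ell$. By Eq.~(\ref{e:rsw}), one of $A_p(\frac45\varepsilon\ell,m)$ and $B_p(\varepsilon\ell,\frac45m)$ is then at most $1-c'$, with $c'$ absolute. By Eq.~(\ref{e:reg}), $m'/m_\ell\le C\kappa Q^{-a}$. For large $Q$ and the first integer $m>m'$, the second box can therefore be cut into many shorter ones, each crossed upward with probability at least $c_0$. Its crossing probability thus exceeds $1-c'$.

Let $m''$ be the first integer above $m'$ with $B_p(\varepsilon\ell,\frac45m'')\le1-c'$. Then $A_p(\frac45\varepsilon\ell,m''-1)\le1-c'$. Stacking bands of height $m_\ell$ shows that this requires $m''\le Cm_\ell$, which is less than $m_n$ for large $Q$. Since $m''>m'\asymp m_n$, Eq.~(\ref{e:easy}) applied with sides $\frac45\varepsilon\ell$ and $\frac45m''$ gives Eq.~(\ref{e:stable}).

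From now on $m=m_n$. Equation~(\ref{e:stable}) allows us to block paths at a finite cost, as is done at $p_c$ in \cite{Spece}. Require that an $n\times6m$ box has no lengthwise crossing, and that neither its top third nor its bottom third is crossed upward or downward. These five decreasing events have joint probability at least $c_\kappa^5$. When they hold, no open path spanning the length of the box visits its middle third, and we say that this third is \emph{plugged}. A column of $\lceil M/2m\rceil$ plugs around the torus is a weak channel which no open interface can cross. Hence, for $M\ge Cm$,
\begin{equation}
\Pr(p^*>p)\ge\rme^{-CM/m}.
\label{e:channel}
\end{equation}

Next we show that the steepest open paths have slope $\alpha=\alpha(p)$, uniformly near $p_c$. Call $p$ and $n$ \emph{matched} if $1/\kappa\le\alpha n/m\le\kappa$. Fix $\kappa$ and $\delta\in(0,1)$. We claim that, for matched pairs with large $n$ and for all $y\ge0$, in the plane
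\begin{equation}
\Pr\bigl(\exists N:\ r_N\ge(1+\delta)\alpha N+y\bigr)\le C\rme^{-cy/m}.
\label{e:fast}
\end{equation}
On the torus, for $L\ge Cn$ and $|I|\le L/2$, we claim that
\begin{align}
\Pr\bigl(D_I^\pm<(1-\delta)\alpha|I|-M\bigr)&\le C\frac Ln\rme^{-cM/m},
\label{e:slow}\\
\Pr(p^*>p)&\le C\frac Ln\rme^{-cM/m}.
\label{e:loop}
\end{align}
The constants depend only on $\kappa$ and $\delta$.

It suffices to show that any sequence of matched pairs with $n\to\infty$ has a subsequence on which these bounds hold with some constants. Put $X_j=r^+_{jn}/(\alpha n)$. To rise by $2im$ within length $n$, a path must cross $i$ disjoint $n\times m$ boxes. By Eq.~(\ref{e:stable}), $\max_{N\le n}r_N^+/(\alpha n)$ therefore has a uniform exponential tail. Restarting from the half line below the edge shows that $X_{i+j}$ is dominated by a sum of independent copies of $X_i$ and $X_j$. Choose the subsequence so that every $\sample{X_j}$ has a limit $b_j$. Then $b_j/j\to b=\inf_j b_j/j$, and $b\ge1$ by Eq.~(\ref{e:alpha}). We prove the bounds with $b\alpha$ in place of $\alpha$, and then show that $b=1$.

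Take $j$ with $b_j<(1+\delta/4)bj$. The uniform tail provides a small $\lambda>0$ for which, far along the subsequence, $\sample{\rme^{\lambda X_j}}\le\rme^{\lambda(1+\delta/2)bj}$. The exponential Markov inequality bounds the contribution of $ijn\le N\le(i+1)jn$ to Eq.~(\ref{e:fast}) by $C\exp[-\lambda\delta bij/2-\lambda y/(\alpha n)]$. Summing over $i$ proves that equation.

It follows that the mean of $[X_j-(1+\delta)bj]^+$ is bounded uniformly in $j$. Since $b_j\ge bj$, Markov's inequality applied to $[(1+\delta)bj-X_j]^+$ gives, far along the subsequence,
\begin{equation}
\Pr\bigl(X_j<(1-\beta)bj\bigr)\le\frac{\delta bj+C_\delta}{\beta bj}.
\end{equation}
For any $\beta\in(0,1)$ this is arbitrarily small if we take $\delta\ll\beta$ and then $j$ large. Now apply Eq.~(\ref{e:fast}) twice, with $\delta=\beta$ and $y=\beta b\alpha jn$: forward from the origin, and rotated by $180^\circ$ from the point $(jn,(1-\beta)b\alpha jn)$. We conclude that, with probability arbitrarily close to one, an open path realizing $r_{jn}$ stays within $4\beta b\alpha jn$ of the line $y=b\alpha x$.

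We assemble these nearly straight paths by a variant of Durrett's block construction \cite{Durrett}. Let $v$ be either $0$ or $(1-\delta)b\alpha$, and put $\theta=(1-v/b\alpha)/4$. With $jn/4\le N\le jn/2$, place block sites at
\begin{equation}
\bigl(iN,\ ivN+2l\theta b\alpha N\bigr),\qquad i+l\text{ even},\quad 0\le l\le R .
\end{equation}
Join $(i,l)$ to $(i+1,l\pm1)$ by a segment of slope $b\alpha$ followed by one of slope $-b\alpha$. Each has length at least $\theta N$ in $x$. Call this block bond good if both segments, prolonged by $\theta N/3$ at each end, are followed by open paths to within $\theta b\alpha N/10$. At each corner the two paths meet, at most $\theta N/10+1$ away in $x$. A chain of good bonds thus contains an open path. Each block bond depends on fewer than $\Gamma=\Gamma(\theta)$ others. With $\beta=\theta/200$ and $j$ large, it is bad with a probability $\eta$ as small as we wish.

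Take an even number of columns, close them cyclically, and explore the dual sites $(i,l)$ with $i+l$ odd, starting from all those with $l\le0$. Moves to $(i\pm1,l-1)$ are always allowed. Moves to $(i\pm1,l+1)$ are allowed across bad bonds. If row $R$ is not reached, the block sites just above the explored region form a circuit of good bonds. Otherwise a self-avoiding dual walk of $q\ge R$ steps joins rows $0$ and $R$, crossing at least $q/2$ bad bonds. The probability of this, per starting column, is at most
\begin{equation}
\sum_{q\ge R}4^q\eta^{q/2\Gamma}\le\rme^{-R}.
\label{e:peierls}
\end{equation}

Choose $R\asymp M/m$ so that the strip has vertical extent below $M/2$ and embeds in the torus. (For bounded $M/m$ there is nothing to prove.) With $v=0$ and $L/N$ an even integer, the circuit yields an open interface, which proves Eq.~(\ref{e:loop}). With $v=(1-\delta)b\alpha$ and a strip covering $I$, it yields Eq.~(\ref{e:slow}). Finally, in the plane, take the tilted strip with about $\rme^{R/2}$ columns and let $R\to\infty$ at fixed $p$. This gives $\alpha\ge(1-\delta)b\alpha$. As $\delta$ is arbitrary, $b=1$.

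Equation~(\ref{e:fast}) carries over to the torus by a comparison of the type introduced in \cite{McDiarmid}. Consider the event that some path of a given family, extending over at most $L$ columns, is open. Fix all columns but one. The event is then either decided, or it asks that one bond of a certain set be open. Identifying bonds periodically cannot increase this probability. Treating the columns in turn, we see that the event is no more likely in the periodic medium than in the plane. Any path can be translated to start in $-M<y\le0$. Equation~(\ref{e:fast}) therefore bounds the rise, and by symmetry the fall, of all open paths of length $N\le L$ leaving a given column, with $y$ replaced by $y+M$ on its left side.

We can now derive Eqs.~(\ref{e:large}) and (\ref{e:shape}). Take any sequence with $t/m_L\to\infty$ and $t/L\to0$. Let $n$ be as in Eq.~(\ref{e:large}) and put $\mu=M/m$. Equation~(\ref{e:reg}) gives $m/n\asymp t/L$, $n\to\infty$, $L/n\to\infty$, and
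\begin{equation}
\ln(L/n)\ll\mu\ll t/m .
\label{e:scales}
\end{equation}
For fixed $s\ge1$ define $p_s$ by $\alpha(p_s)=st/L$. It is matched with $n$, so Eqs.~(\ref{e:channel}) and (\ref{e:loop}) eventually give
\begin{equation}
\rme^{-C_s\mu}\le\Pr(p^*>p_s)\le\rme^{-c_s\mu},
\label{e:force}
\end{equation}
with constants independent of $k$. We may take $c_s\ge cs^a$. To see this, apply Eq.~(\ref{e:loop}) at the scale $n_s$ that Eq.~(\ref{e:large}) assigns to $st$. This scale is matched with $p_s$ for an absolute $\kappa$. By Eq.~(\ref{e:reg}) it satisfies $n/n_s\ge cs$, and hence $m/m_{n_s}\ge cs^a$. Fix an integer $S>8$ with $c_S\ge2C_8$.

Let $1/\delta$ be a large integer, and cut the circle into $J\ge1/\delta$ fixed segments of length $L/J+O(1)$. Call a sample \emph{regular} if two conditions hold at $p_s$ for each $s=1,1+\delta,\dots,S$:

(i) Every open path of length $N\le L$ that starts at an end of a segment changes height by at most $stN/L+\delta t/J$.

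(ii) All but at most $\delta J$ segments $I$ have both $D^\pm_I\ge(s-\delta)t/J$.

Since $M\ll t$, Eq.~(\ref{e:fast}) shows that (i) fails with probability at most $C\rme^{-ct/m}$. By Eq.~(\ref{e:scales}) this is negligible compared with any exponential of $\mu$. The segments are independent, so by Eq.~(\ref{e:slow}) condition (ii) fails with probability at most $(S/\delta)2^J\rme^{-c\delta J\mu}$, where $c$ does not depend on $J$. We fix $J$ so large that eventually
\begin{equation}
\Pr(\text{irregular, or }p^*>p_S)\le2\rme^{-2C_8\mu}.
\label{e:irregular}
\end{equation}

In a regular sample with $p^*\le p_1$, any two points of $h_c$ are joined by an open arc of length at most $L/2$. By (i) their heights differ by at most $t/2+O(\delta t)$, and so $w<t$.

Consider a regular sample with $p_s<p^*\le p_{s+\delta}\le p_S$. We bound the increments of $h_c$ from above by (i) at $p_{s+\delta}$, and from below by Eq.~(\ref{e:steep}) and (ii) at $p_s$. Set aside the exceptional segments of (ii) and those containing $e$ or $x^*$. Across every other segment, $h_c$ changes by $\mp st/J+O(\delta t/J)$, with the upper sign before $x^*$ and the lower sign after it. Within any segment it varies by $O(St/J)$. Summing the increments gives
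\begin{equation}
h_c(x)-h_c(0)=\frac{st}{L}\bigl(|x-x^*|-x^*\bigr)+O(S\delta t).
\end{equation}
Periodicity forces $(st/L)(L-2x^*)=O(S\delta t)$. Since $\alpha(p^*)L=st+O(\delta t)$, the left side of Eq.~(\ref{e:shape}) is $O(S\delta)$. In particular $w=st/\sqrt{48}+O(S\delta t)$, which exceeds $t$ if $s\ge8$ and $\delta$ is small.

Equations~(\ref{e:force}) and (\ref{e:irregular}) now give
\begin{equation}
\tfrac12\rme^{-C_8\mu}\le\Pr(w\ge t)\le2\rme^{-c_1\mu}.
\end{equation}
This holds eventually along every sequence considered, which proves Eq.~(\ref{e:large}). It also shows that, given $w\ge t$, the sample is regular and has $p_1<p^*\le p_S$ with probability tending to one. Letting $\delta\to0$ at fixed $S$ proves Eqs.~(\ref{e:shape}) and (\ref{e:slave}).

The moments follow. For $t=\sigma m_L$, Eq.~(\ref{e:reg}) gives $L/n\ge c\sigma$ and hence $M/m\ge ck\sigma^a$. Together with $w\le L$, which covers the range $t>L/K$, Eq.~(\ref{e:large}) yields $\Pr(w\ge\sigma m_L)\le C\rme^{-c\sigma^a}$ for all $\sigma$, with constants depending on $k$. At $\sigma=K$ the ratio $M/m$ is bounded, so this probability is bounded away from zero. This proves Eq.~(\ref{e:moments}).

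We next treat narrow interfaces. Here all crossings and plugs are taken at $p_c$. Let $n$ and $L/n$ be large, so that $C\le M/m\le L/n$ by Eq.~(\ref{e:reg}). By the same equation, Eq.~(\ref{e:small}) will follow from
\begin{equation}
\Pr(w\le4m)\ge\rme^{-CL/n},\quad \Pr(w\le cm)\le\rme^{-cL/n}.
\label{e:narrow}
\end{equation}

For the first bound, cut the circle into an even number of intervals with lengths between $n$ and $3n/2$. Staircase steps going alternately up and down produce an open interface in $0\le y\le3m$, so that $p^*\le p_c$. Using other bonds, plug the bands $[6m,8m]$ and $[-4m,-2m]$ all around the circle. Also plug all heights in $[6m,M-2m]$ over one interval. Every open interface, and in particular $h_c$, is now confined modulo $M$ to $-2m<y<6m$, whence $w\le4m$. The two requirements are independent. By the Harris inequality each has probability at least $\rme^{-CL/n}$.

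For the second bound, take $\lfloor L/5n\rfloor$ disjoint windows of length $5n$, and measure heights from an even level $y_0$. In the window $[0,5n]$ consider two events, each of probability at least $c$. One is a plug of $[0,n]\times[0,2m]$. The other is an open \emph{dip}: a path that lies in $[2m,3m]$ over $[0,n]$ and $[4n,5n]$, and in $[0,m]$ over $[2n,3n]$. Three lengthwise crossings, one downward and one upward crossing from Eq.~(\ref{e:box}) produce a dip. The windows are independent. Except with probability $\rme^{-cL/n}$, each event therefore occurs in at least $cL/n$ windows. This remains true simultaneously for $O(M/m)$ levels $y_0$, spaced by at most $m/4$. We choose the level, and the copy of $h_c$, for which $|\mean{h_c}-3m/2|\le m/4$.

If $p^*\le p_c$, then $h_c$ avoids every plug. If $p^*>p_c$, consider a dip in a window not containing $e$. Either $h_c$ is above the dip on the whole of one of its two end intervals, or it is at or below the dip at some point of each. In the second case it stays at or below the dip in between, since it is the lowest open interface through $e$. In all cases $h_c$ avoids the heights $m<y<2m$ over a length $n$, in at least $cL/n-1$ windows. Thus $w^2\ge cm^2$, which completes the proof of Eq.~(\ref{e:narrow}).

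Taken together, the two tails show that $\Phi$ depends on the aspect ratio. Suppose that, along some sequence of sizes, $z$ has the same limit law for $k$ and $k'$. By Eq.~(\ref{e:moments}), on a subsequence the two limit laws of $w/m_L$ differ by a dilation $\gamma$. By Eq.~(\ref{e:reg}), a large dilation of $t$ changes $L/n$ in Eq.~(\ref{e:small}) by a large factor. Since the constants there do not depend on $k$, $\gamma$ lies between absolute constants. Such a dilation changes $m_n$ in Eq.~(\ref{e:large}) by a bounded factor, and so $k/k'=\lim M/M'$ also lies between absolute constants. Sufficiently different aspect ratios therefore give different distributions, although they have the same $\zeta$.

In conclusion, narrow critical interfaces are rare because they must be confined along their whole length, and the GA captures this. Wide ones require only a weak channel across the sample. The channel lowers the critical force, and the rest of the line trails behind it at the largest slope that can be pinned. Such critical slopes \cite{TKD}, and facets in related growth equations \cite{JKK,Szendro}, are well known. Here they control the tail of the stationary width distribution. For $\zeta<2/3$, Eq.~(\ref{e:right}) implies that no limit law of $z$ has an exponential moment, in contrast to the GA. The closeness of $0.86$ to $1$, and of a triangle to a sinusoid, may explain why the GA fits simulations so well.

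We have not proved that $\zeta$ exists or that $\Phi$ converges, and the value of $\zeta$ is taken from series expansions. The application to the strings simulated in \cite{RKLVW} relies on universality. It could be tested by plotting the width of each sample against its critical force, as in Eq.~(\ref{e:slave}). Our argument does not cover harmonic elasticity or higher dimensions, where the tails remain to be found.

\end{document}
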